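\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}

\title{Non-Geometric Rough Paths of Arbitrary Regularity on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
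We develop It\^o-type calculus on manifolds for rough paths of finite $p$-variation, for every $p\geq1$ and with no integration by parts identity assumed. Given arbitrary connections, we integrate controlled integrands and solve rough differential equations whose driver and solution are both manifold-valued rough paths. Such equations were previously available for $p<3$ or for quasi-geometric drivers. We then construct parallel transport in principal bundles and prove that Cartan development is invertible. Our rough paths record all integrals of their components against one another. Every branched rough path can be completed to one of these by a linear formula, and we prove that the additional components can be eliminated by universal identities if and only if $p<4$.
\end{abstract}

\section*{Introduction}

A rough path \cite{Lyo98} is a path together with prescribed values for its iterated integrals. If these obey integration by parts, the rough path is called geometric, and its calculus passes to manifolds with no further structure \cite{CDL15,CDLF22}. It\^o integrals do not obey this rule, and on a manifold they require a connection \cite{Sch82,Eme89,Eme90}. Armstrong, Brigo, Cass and Rossi Ferrucci \cite{ABCF22} showed that a connection is likewise enough for all rough paths of finite $p$-variation with $p<3$. They obtained rough integrals, rough differential equations (RDEs) between two manifolds, parallel transport and Cartan development. They also proposed extending the theory to Gubinelli's branched rough paths \cite{Gub10}, and treating parallel transport through principal bundles.

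The furthest advance since then is due to Ferrucci \cite{Fer25}. For every $p$, he integrates one-forms against manifold-valued branched rough paths that carry a simple bracket extension in the sense of Kelly \cite{Kel12}. His RDEs require the driver to be quasi-geometric \cite{Bel23}. As he explains, the solution of a general branched RDE obeys a more complicated change of variable formula than its driver, and his transfer principle does not cover it. For drivers in a vector space, equations on manifolds are solved in \cite{Wei18,CEMM20,KL23}, with planarly branched rough paths used when the connection is general. There the solution is a path or a flow, and Kern and Lyons leave open how to regard it as a non-geometric rough path. In flat space, an It\^o formula for branched rough paths is proved in \cite{BFT26}, and integrals of one-forms are lifted in \cite{LY26}. Cont \cite{Con26} integrates closed one-forms along manifold-valued paths with a $p$-th variation. We know of no treatment of parallel transport or development for non-geometric manifold-valued rough paths with $p\geq3$.

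The goal of this paper is to remove the restrictions to $p<3$ and to quasi-geometric drivers at the same time. The main result is Theorem~\ref{thm:rde}: for every $p$ and any two manifolds with connection, the equation $\mathrm d_NY=F(Y,X)\dd_MX$ has an intrinsic meaning and a unique maximal solution, which is a rough path of the same kind as the driver. Theorems~\ref{thm:transport} and~\ref{thm:dev} give parallel transport and development in the same generality. For $p<3$ we recover the corresponding constructions of \cite{ABCF22}.

The method is to use a class of rough paths, which we call complete, for which any controlled path can be integrated against any other, associatively. The operation $(a,b)\mapsto\int a(Y)\dd b(Y)$ then extends to all smooth functions of two nearby points, and each geometric equation states that one such function has integral zero. This is a higher-order form of Schwartz's principle, other versions of which appear in \cite{Fer25,Con26}. Like the rough paths of \cite{Kel12,Fer25}, ours have more components than branched ones once $p\geq3$. We show that these components can always be supplied, and determine exactly when they can be dispensed with.

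In Section~\ref{sec:flat} we set up the calculus in $\R^d$. In Section~\ref{sec:branched} we compare it with branched rough paths and establish the threshold $p=4$. Section~\ref{sec:dg} collects the differential geometry we need. Section~\ref{sec:mfd} treats integrals and RDEs on manifolds, Section~\ref{sec:ext} embedded manifolds, and Section~\ref{sec:par} parallel transport and development.

\section{Rough paths in Euclidean space}\label{sec:flat}

Fix $p\geq1$, and put $n=\lfloor p\rfloor$ and $\theta=(n+1)/p>1$. Fix also a control $\omega$ on $[0,T]$, that is, a continuous superadditive function of $s\leq t$ vanishing on the diagonal. We write $y_{st}=y_t-y_s$, and $\approx$ means equality up to $O(\omega(s,t)^\theta)$, uniformly in $s\le t$. Maps and manifolds are smooth, and repeated indices are summed.

\subsection{The algebra of iterated integrals}

\begin{defn}[Integration algebra]
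An \emph{integration algebra} is a commutative unital real algebra $A$ with a character $\eps$ and a bilinear map ${\succ}\colon A\times A\to\ker\eps$ such that
\begin{equation}\label{eq:axioms}
1\succ b=b-\eps(b)1,\qquad a\succ1=0,\qquad a\succ(b\succ c)=(ab)\succ c.
\end{equation}
We denote by $\B=\B_d$ the free integration algebra on generators $\xi^1,\dots,\xi^d\in\ker\eps$, called letters.
\end{defn}

One should read $a\succ b$ as $\int a\dd b$ and $\eps$ as the initial value. These are the commutative case of the dipterous algebras of Loday and Ronco \cite{LR10}, whose construction of the coproduct we follow. The algebra $\B$ is graded by the number of letters, with finite-dimensional components and $\B^0=\R$. We write $(a)_{\leq l}$ and $(a)_{<l}$ for truncations, and $a^+=a-\eps(a)1$. If $b=(b^1,\dots,b^d)$ has entries in the kernel of $\eps$ in some integration algebra, the \emph{substitution} $a\mapsto a(b)$ is the morphism sending $\xi^i$ to $b^i$.

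For integration algebras $A,A'$ and $u,v\in A\otimes A'$, put $u_0=(\id\otimes\eps)u$ and
\begin{equation}\label{eq:tensor}
(a\otimes a')\succ'(b\otimes b')=ab\otimes(a'\succ b'),\qquad u\succ v=u\succ'v+(u_0\succ v_0)\otimes1 .
\end{equation}
Since $(u\succ'v)_0=0$ and $u\succ'(b\otimes1)=0$, the axioms \eqref{eq:axioms} hold in $A\otimes A'$. Expanding \eqref{eq:tensor} shows that the two bracketings of a triple tensor product give the same operation. Let $\Delta\colon\B\to\B\otimes\B$ be the morphism with $\Delta\xi^i=\xi^i\otimes1+1\otimes\xi^i$. By freeness it is coassociative with counit $\eps$. Thus $\B$ is a connected graded Hopf algebra, and
\begin{equation}\label{eq:cocycle}
\Delta(a\succ b)=(a\succ b)\otimes1+\Delta a\succ'\Delta b .
\end{equation}

In any integration algebra let $m(a\otimes b)=a\succ b$, and define the \emph{brackets} and the \emph{Kunita--Watanabe defect} by
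\begin{equation}\label{eq:bracket}
[a_1,\dots,a_k]=m\Big(\prod_{i=1}^k(1\otimes a_i-a_i\otimes1)\Big),\qquad \kappa(c,a,b)=[c\succ a,b]-c\succ[a,b].
\end{equation}
Thus $[a]=a^+$, and $[a,b]=ab-a\succ b-b\succ a$ on $\ker\eps$. For a word $\beta=\beta_1\cdots\beta_k$ we write $[a]^\beta=[a^{\beta_1},\dots,a^{\beta_k}]$ and $|\beta|=k$. Neither operation changes when constants are added to its arguments. By \eqref{eq:tensor},
\begin{equation}\label{eq:split}
[u_1,\dots,u_k]=[u_1,\dots,u_k]'+[(u_1)_0,\dots,(u_k)_0]\otimes1,
\end{equation}
where the prime means that $\succ'$ is used, and the same holds for $\kappa$. Elements of $A\otimes1$ are constants for $\succ'$. Hence $[\xi]^\beta$ and $\kappa(\xi^c,\xi^a,\xi^b)$ are primitive.

\begin{defn}[Complete rough path]
A \emph{complete $p$-rough path} $\bX$ in $\R^d$ consists of a path $x$, its trace, and linear functionals $\bX_{st}$ on $\B_d^{\leq n}$, continuous in $s\le t$, such that $\bX_{st}(1)=1$, $\bX_{st}(\xi^i)=x^i_{st}$, and
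\[
\bX_{st}(ab)=\bX_{st}(a)\bX_{st}(b),\qquad \bX_{st}=(\bX_{su}\otimes\bX_{ut})\Delta,\qquad|\bX_{st}(a)|\lesssim\omega(s,t)^{|a|/p}
\]
for $s\le u\le t$ and homogeneous $a,b$ with $|a|+|b|\leq n$. We extend $\bX_{st}$ by zero in degrees above $n$.
\end{defn}

Unless we say otherwise, ``rough path'' means complete $p$-rough path. Two rough paths with the same trace and $\bX\approx\bY$ are equal. Indeed, in the lowest degree in which they differ, their difference is additive by the middle identity (Chen's identity), and an additive function that is $\approx0$ vanishes.

\subsection{Controlled paths and rough integration}

Let $\Theta_{st}=(\bX_{st}\otimes\id)\Delta$ on $\B^{\leq n}$. For a family $R_{st}$ in a finite-dimensional subspace of $\B$, write $R=O_l$ if its component of degree $k$ is $O(\omega(s,t)^{\max(l-k,0)/p})$ for each $k$. Both products send $O_l\times O_{l'}$ to $O_{l+l'}$. A bounded family in $\ker\eps$ is $O_1$, and $\Theta_{st}a=O_{|a|}$. If $R=O_{n+1}$, then $\bX_{ut}(R_{su})\approx0$. For $a,b\in\B^{\leq n}$ and $l\leq n$ we have
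\begin{equation}\label{eq:theta}
\begin{split}
\Theta_{st}(ab)_{\leq l}&=\Theta_{st}a\,\Theta_{st}b+O_{l+1},\\
\Theta_{st}(a\succ b)_{\leq l}&=\bX_{st}(a\succ b)+\Theta_{st}a\succ\Theta_{st}b+O_{l+1}.
\end{split}
\end{equation}
For homogeneous $a,b$ with $|a|+|b|\leq l$ these are exact, by multiplicativity and \eqref{eq:cocycle}. Otherwise every term is $O_{l+1}$.

\begin{defn}[Controlled path]
The space $\D_\bX$ consists of the bounded paths $Y\colon[0,T]\to\B^{<n}$ with $Y_t=\Theta_{st}Y_s+O_n$. The \emph{trace} of $Y$ is $y=\eps(Y)$, and its \emph{Gubinelli part} is $Y^+$.
\end{defn}

We use bold letters for rough paths, capitals for controlled paths and lower case for traces. The coordinate path $X=(x+\xi)_{<n}$ belongs to $\D_\bX^d$. If $Y\in\D_\bX^e$ and $f$ is smooth near its trace, put
\[
f(Y)_t=\Big(\sum_{k<n}\frac1{k!}D^kf(y_t)(Y_t^+)^k\Big)_{<n}.
\]
This path is controlled: apply \eqref{eq:theta}, insert $\Theta_{st}Y_s^+=y_{st}+Y_t^+ +O_n$, and re-expand the Taylor polynomial about $y_t$. The chain rule gives $g(f(Y))=(g\circ f)(Y)$. In particular $\D_\bX$ is a commutative algebra. The next construction extends that of \cite{Gub04} for $n=2$.

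\begin{prop}[Rough integral]\label{prop:int}
For $H,Y\in\D_\bX$ there is a unique additive function $I$ with
\begin{equation}\label{eq:germ}
I_{st}\approx\Xi_{st}:=h_sy_{st}+\bX_{st}(H_s^+\succ Y_s^+).
\end{equation}
The path $\int_0^tH\dd Y:=I_{0t}+(H_t\succ Y_t)_{<n}$ is controlled. For each $s$, the character $Y\mapsto y_s$ and the operation $H\succ_sY=\int_0^\cdot H\dd Y-I_{0s}$ make $\D_\bX$ an integration algebra.
\end{prop}
\begin{proof}
Let $r_{st}=y_t-\bX_{st}(Y_s)=O(\omega(s,t)^{n/p})$, so that $\Xi_{st}=\bX_{st}(H_s\succ Y_s)+h_sr_{st}$. For $s\leq u\leq t$, Chen's identity and \eqref{eq:theta} give
\begin{align*}
(\bX_{st}-\bX_{su})(H_s\succ Y_s)&\approx\bX_{ut}(\Theta_{su}H_s\succ\Theta_{su}Y_s)\approx\bX_{ut}(H_u\succ\Theta_{su}Y_s)\\
&\approx\bX_{ut}(H_u\succ Y_u)+h_u\bX_{ut}\big((\Theta_{su}Y_s-Y_u)^+\big)\\
&=\bX_{ut}(H_u\succ Y_u)-h_u(r_{st}-r_{su}-r_{ut}).
\end{align*}
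Therefore $\Xi_{st}-\Xi_{su}-\Xi_{ut}\approx-h_{su}(r_{st}-r_{su})\approx0$, and the sewing lemma \cite{Lyo98,Gub04} provides $I$. By \eqref{eq:theta}, $\Theta_{st}(H_s\succ Y_s)_{<n}=I_{st}+H_t\succ Y_t+O_n$, so the integral is controlled.

The first two axioms in \eqref{eq:axioms} are immediate. For the third, the Gubinelli parts of $\int K\dd(\int H\dd Y)$ and $\int KH\dd Y$ agree by \eqref{eq:axioms} in $\B$. The increments of both traces are $\approx k_sh_sy_{st}+\bX_{st}((K_sH_s)^+\succ Y_s^+)$.
\end{proof}

For $Y\in\D_\bX^e$, let $\Phi_s\colon\B_e\to(\D_\bX,\succ_s)$ be the morphism with $\Phi_s(\xi^k)=Y^k-y^k_s$. Let $\widehat\bY_{st}(a)$ be the trace of $\Phi_s(a)$ at time $t$. The \emph{lift} $\bY=\up_\bX Y$ is the restriction of $\widehat\bY$ to degrees at most $n$, with trace $y$.

\begin{thm}[Lift and change of reference]\label{thm:lift}
\leavevmode
\begin{enumerate}
\item $\bY$ is a rough path, $\up_\bX X=\bX$, and for $a$ with no terms of degree $0$ or $1$,
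\begin{equation}\label{eq:liftexp}
\widehat\bY_{st}(a)\approx\bX_{st}\big(a(Y_s^+)\big).
\end{equation}
\item The formula $(K*Y)_t=(K_t(Y_t^+))_{<n}$ defines a map $\D_\bY\to\D_\bX$ that commutes with smooth functions and with integration. The operation $*$ is associative, and $\up_\bX(K*Y)=\up_\bY K$.
\item The pushforward $f_*\bX:=\up_\bX f(X)$ satisfies $(f\circ g)_*=f_*g_*$.
\end{enumerate}
\end{thm}
\begin{proof}
By induction on the degree of $a$, the paths $\Phi_s(a)$, $s\in[0,T]$, form a bounded subset of a finite-dimensional subspace of $\D_\bX$. All estimates for them are thus uniform in $s$. We have
\begin{equation}\label{eq:Phi}
\Phi_s(a)_s=(a(Y_s^+))_{<n},\qquad\Phi_s=(\widehat\bY_{su}\otimes\Phi_u)\Delta.
\end{equation}
Both identities hold on letters and are preserved by products. They are also preserved by $\succ$, the first by the definition of the integral and the second by \eqref{eq:cocycle} and additivity. The second gives Chen's identity, and multiplicativity is clear.

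It suffices to prove \eqref{eq:liftexp} for $a=b\succ c$ and $a=bc$ with $b,c\in\ker\eps$. The first case is \eqref{eq:germ}, since $\Phi_s(b)$ has trace zero at $s$. For the second, multiply the estimates $\widehat\bY_{st}(b)=\bX_{st}(b(Y^+_s))+O(\omega(s,t)^{n/p})$ for $b$ and $c$, noting that each factor is $O(\omega(s,t)^{1/p})$. Substitution does not lower degrees, so \eqref{eq:liftexp} implies the required bounds. It also gives $\up_\bX X\approx\bX$, hence equality.

For $K\in\D_\bY$, \eqref{eq:Phi} gives
\[
\Theta^\bX_{st}(K*Y)_s=\Phi_s(K_s)_t+O_n=(\Theta^\bY_{st}K_s)(Y_t^+)+O_n=(K*Y)_t+O_n .
\]
Substitution is a morphism, so $*$ is associative and respects smooth functions and the Gubinelli parts of integrals. By \eqref{eq:liftexp} it preserves $\Xi$ up to $\approx$, so it respects their traces too. Lifts are built from products and integrals, whence $\up_\bX(K*Y)=\up_\bY K$. For part 3, take $Y=g(X)$ and let $K$ be $f$ applied to the coordinate path of $\bY$.
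\end{proof}

Brackets and $\kappa$ of controlled paths are taken in $(\D_\bX,\succ_0)$. From \eqref{eq:liftexp} and \eqref{eq:Phi} we obtain the following.

\begin{cor}\label{cor:prim}
If $a$ is primitive and homogeneous of degree at least $2$, then $\Phi_0(a)$ has Gubinelli part $(a(Y^+))_{<n}$ and trace increments $\approx\bX_{st}(a(Y_s^+))$. In particular $[Y]^\beta=0$ for $|\beta|>n$.
\end{cor}

Let $Y$ have trace in an open set $U\subseteq\R^e$, and let $j(y,y')$ be smooth near the diagonal of $U\times U$. Writing $\partial'$ for derivatives in $y'$, define
\begin{equation}\label{eq:J}
J_Y(j)=\sum_{1\leq|\beta|\leq n}\frac1{|\beta|!}\int_0^\cdot\partial'_\beta j(Y,Y)\dd[Y]^\beta\in\D_\bX .
\end{equation}
Call $j$ \emph{negligible} if $\partial'_\beta j$ vanishes on the diagonal for $0\le|\beta|\leq n$. Then $J_Y(j)=0$.

\begin{thm}[Schwartz principle]\label{thm:schwartz}
For smooth functions $a,f$ and a smooth map $g$,
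\[
J_Y(f(y'))=f(Y)-f(y_0),\qquad J_Y(a(y)j)=\int a(Y)\dd J_Y(j),\qquad J_{g(Y)}(j)=J_Y(j\circ(g\times g)).
\]
\end{thm}
\begin{proof}
The second identity is associativity of the integral. If $f$ is a polynomial, then in $\D_\bX\otimes\D_\bX$
\[
1\otimes f(Y)=\sum_\beta\frac1{|\beta|!}(\partial_\beta f(Y)\otimes1)\prod_i(1\otimes Y^{\beta_i}-Y^{\beta_i}\otimes1).
\]
Applying $m$ and Corollary~\ref{cor:prim} proves the first identity in this case.

For general $f$, let $E$ be the difference of the two sides. It is unchanged if we replace $f$ by $f_s$, the remainder of its Taylor expansion of order $n$ at $y_s$. The $f_s$ form a bounded subset of a finite-dimensional space, so estimates are again uniform. Now $f_s(y)_{st}\approx0$ and $f_s(Y)_s=0$. Moreover $\partial_\beta f_s(Y)_s$ has only terms of degree at least $n+1-|\beta|$, while the Gubinelli part of $[Y]^\beta$ has only terms of degree at least $|\beta|$. By \eqref{eq:germ}, $E_s^+=0$ and the trace increment of $E$ over $[s,t]$ is $\approx0$. Since $E$ starts at zero, $E=0$.

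By Taylor's formula, $j$ is a finite sum of functions $a(z)b(z')$ and a negligible function. On $a(z)b(z')$ both sides of the third identity equal $\int a(g(Y))\dd b(g(Y))$. On negligible functions both vanish.
\end{proof}

\subsection{Rough differential equations}

Our equations contain brackets of the unknown, so they are implicit. We reduce them to the following version of the method of Davie \cite{Dav08} and Bailleul \cite{Bai15}.

\begin{lem}\label{lem:davie}
Let $\mu_{st}\colon\R^l\to\R^l$ be continuous in $(s,t)$, and suppose that
\[
\|\mu_{st}-\id\|_{C^2}\lesssim\omega(s,t)^{1/p},\qquad\|\mu_{ut}\circ\mu_{su}-\mu_{st}\|_{C^1}\lesssim\omega(s,t)^\theta .
\]
For each initial time and point there is exactly one path with $w_t\approx\mu_{st}(w_s)$. The constant in this estimate can be chosen independently of the initial data.
\end{lem}
\begin{proof}
For any path $w$, the remainder $R_{st}=w_t-\mu_{st}(w_s)$ satisfies
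\begin{equation}\label{eq:R}
R_{st}=R_{ut}+\big(\mu_{ut}(\mu_{su}w_s+R_{su})-\mu_{ut}(\mu_{su}w_s)\big)+(\mu_{ut}\mu_{su}-\mu_{st})(w_s).
\end{equation}
This lets us concatenate solutions. We may therefore work on an interval so short that each $\mu_{st}$ is $\lambda$-Lipschitz, where $\lambda>1$ and $1+\lambda^2<2^\theta$.

On a partition, define $w$ by requiring $R_{uu'}=0$ for adjacent points $u<u'$. Between any two points $s<t$ of the partition there are adjacent $u<u'$ with $\omega(s,u),\omega(u',t)\leq\omega(s,t)/2$. Two applications of \eqref{eq:R} give $|R_{st}|\leq|R_{u't}|+\lambda^2|R_{su}|+C\omega(s,t)^\theta$. By induction on the number of points, $|R_{st}|\leq L\omega(s,t)^\theta$ with $L=C/(1-2^{-\theta}(1+\lambda^2))$. Along nested partitions with dense union, a diagonal subsequence converges, and the limit extends by continuity to a solution.

Let $w,\bar w$ be two solutions with the same initial data. Put $\delta=\sup|w-\bar w|$, and let $D<\infty$ be the least constant with $|R_{st}-\bar R_{st}|\le D\omega(s,t)^\theta$. Subtract the two instances of \eqref{eq:R}, with $\omega(s,u)=\omega(s,t)/2$. The $C^2$ and $C^1$ bounds give $D\leq2^{-\theta}(1+\lambda)D+C'\delta$, so $D\leq C''\delta$. On an interval $[s_0,t_0]$ starting at the initial time we also have $\delta\leq D\omega(s_0,t_0)^\theta$. Hence $\delta=0$ on short intervals, and so everywhere.
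\end{proof}

\begin{thm}[Implicit equations]\label{thm:implicit}
Write $w=(z,y)\in\R^d\times\R^e$. For words $\beta$ in these $d+e$ coordinates, with $1\leq|\beta|\leq n$, let $k_\beta\in C_c^\infty(\R^{d+e},\R^e)$. Assume that $k_\beta=0$ when $\beta$ is a single $y$-coordinate. Then for every $Z\in\D_\bX^d$ and $y_0\in\R^e$ there is a unique $Y\in\D_\bX^e$ with
\begin{equation}\label{eq:implicit}
Y=y_0+\sum_\beta\int_0^\cdot k_\beta(W)\dd[W]^\beta,\qquad W=(Z,Y).
\end{equation}
Moreover $|y_{st}|\leq C\omega(s,t)^{1/p}$, with $C$ independent of the initial time and point.
\end{thm}
\begin{proof}
\emph{The formal solution.} We compute modulo degrees above $n$, and evaluate smooth functions by Taylor expansion. Let $\zeta=(\xi,\eta)$ be the letters of $\B_{d+e}$, and put $\Psi(w)=\sum_\beta k_\beta(w+\zeta)\succ[\zeta]^\beta$. The part $\Psi_1$ of degree one involves only $\xi$. Therefore the equation
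\[
S(w)=\Psi(w)\big(\xi,S(w)\big)
\]
determines $S(w)\in(\ker\eps)^e\subset\B_d^e$ degree by degree. The coefficients of $S$ are polynomials without constant term in the $k_\beta$ and their derivatives, so they lie in $C_c^\infty$. Put $V(w)=w+(\xi,S(w))=\sum_bV_b(w)b$, where $b$ runs over a homogeneous basis containing $1$. Then $V=V(w)$ is the unique solution of
\begin{equation}\label{eq:formal}
V=w+\Big(\xi,\ \sum_\beta k_\beta(V)\succ[V]^\beta\Big).
\end{equation}

\emph{The flow property.} We claim that, modulo total degree above $n$,
\begin{equation}\label{eq:flow}
\Delta V(w)=\sum_bV_b(V(w))\otimes b .
\end{equation}
Consider \eqref{eq:formal} in $\B\otimes\B$, with $\succ$, $w$ and $\xi$ replaced by $\succ'$, $V(w)\otimes1$ and $1\otimes\xi$. It has at most one solution, by induction on the degree of the second factor. The left side of \eqref{eq:flow} is a solution: apply $\Delta$ to \eqref{eq:formal} and use \eqref{eq:tensor} and \eqref{eq:split}. The right side is one too. Indeed, \eqref{eq:formal} is a list of polynomial identities between the functions $V_b$ and the derivatives of the $k_\beta$, and these persist when all the functions are evaluated at $V(w)$. This proves the claim.

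Let $\bZ=\up_\bX Z$ and $\mu_{st}(w)=\bZ_{st}(V(w))$. By multiplicativity and Taylor's formula, for $l\le n$,
\[
\bZ_{su}\big((V_b(V(w)))_{\leq l}\big)=V_b(\mu_{su}w)+O(\omega(s,u)^{(l+1)/p})
\]
in the $C^1$ norm in $w$. Taking $l=n-|b|$ in \eqref{eq:flow}, we get, in the same norm,
\begin{equation}\label{eq:transl}
\Theta^\bZ_{su}V(w)=V(\mu_{su}w)+O_{n+1}.
\end{equation}
Applying $\bZ_{ut}$ shows that $\mu$ satisfies the hypotheses of Lemma~\ref{lem:davie}. Let $w$ be the resulting path from $(z_0,y_0)$; its first $d$ components are $z$. By \eqref{eq:transl}, $(V(w_t))_{<n}$ is controlled by $\bZ$. Changing reference, we obtain $Y\in\D_\bX^e$ such that
\begin{equation}\label{eq:char}
Y_t^+=\big(S(w_t)(Z_t^+)\big)_{<n},\qquad w_t\approx\mu_{st}(w_s).
\end{equation}
By Lemma~\ref{lem:davie}, no other path starting from $y_0$ has these properties.

\emph{Equivalence of \eqref{eq:implicit} and \eqref{eq:char}.} By \eqref{eq:germ} and Corollary~\ref{cor:prim}, equation \eqref{eq:implicit} says that
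\[
Y_t^+=\big(\Psi(w_t)(W_t^+)\big)_{<n},\qquad y_{st}\approx\Psi_1(w_s)z_{st}+\bX_{st}\big(\Psi_{\geq2}(w_s)(W_s^+)\big).
\]
By induction on the degree, the first condition is equivalent to the first in \eqref{eq:char}. Assume that it holds. An error of degree at least $n$ in an argument of $\Psi_{\geq2}$ produces an error of degree above $n$. Thus the last term equals $\bX_{st}(S_{\geq2}(w_s)(Z_s^+))$. By \eqref{eq:liftexp}, the second condition becomes $y_{st}\approx\bZ_{st}(S(w_s))$, which is the second in \eqref{eq:char}. The bound on $y_{st}$ follows from Lemma~\ref{lem:davie}.
\end{proof}

\subsection{Rough paths that satisfy identities}

\begin{defn}[System of identities]\label{def:ident}
A \emph{system of identities} is a family of graded subspaces $\I_d\subseteq\bigoplus_{k=2}^n\B_d^k$, $d\geq1$, with the following properties modulo degrees above $n$. Each $\I_d$ is an ideal for the product and a two-sided ideal for $\succ$; each is a coideal; and every substitution $\B_e\to\B_d$ maps $\I_e$ into $\I_d$. A rough path is \emph{of type $\I$} if it vanishes on $\I$.
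\end{defn}

The ideal generated by all $[a,b]$ is such a system, and so is the ideal generated by all $\kappa(c,a,b)$; they are coideals by \eqref{eq:split}. The quotients are the truncated shuffle and quasi-shuffle algebras \cite{Lod07}. The corresponding rough paths are the \emph{geometric} and \emph{quasi-geometric} ones. If $p<3$, every rough path is quasi-geometric.

For $\bX$ of type $\I$, write $Y\equiv Y'$ if $Y-Y'$ takes values in $\I$. This implies $y=y'$. By \eqref{eq:germ}, the relation $\equiv$ is compatible with products and integrals.

\begin{lem}\label{lem:type}
If $\bX$ is of type $\I$, so is every lift $\up_\bX Y$. If $\bX$ is quasi-geometric and $j_1,j_2$ vanish on the diagonal, then
\[
J_Y(j_1j_2)\equiv[J_Y(j_1),J_Y(j_2)].
\]
In that case $J_Y(j_1)\equiv0$ implies $J_Y(cj_1)\equiv0$ for every smooth $c(y,y')$. If $\bX$ is geometric, then $J_Y(j_1j_2)\equiv0$.
\end{lem}
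\begin{proof}
Let $a\in\I$ be homogeneous, and assume that $\bY$ vanishes on $\I$ in lower degrees. Then $\bY_{st}(a)$ is additive, because $\I$ is a coideal, and it is $\approx0$ by \eqref{eq:liftexp}. So it vanishes.

By Corollary~\ref{cor:prim}, $\kappa\equiv0$ on controlled paths in the quasi-geometric case, and $[\cdot,\cdot]\equiv0$ in the geometric case. By Taylor's formula we may take $j_i=a_i(y)(b_i(y')-b_i(y))$. Then
\[
J_Y(j_1j_2)=\int a_1a_2(Y)\dd[b_1(Y),b_2(Y)]\equiv\Big[\int a_1(Y)\dd b_1(Y),\int a_2(Y)\dd b_2(Y)\Big].
\]
For the statement on $cj_1$, write $c(y,y')=c(y,y)+j_2(y,y')$.
\end{proof}

\section{Comparison with branched rough paths}\label{sec:branched}

\subsection{Completion}

Let $\Hc=\Hc_d$ be the Connes--Kreimer Hopf algebra of forests labelled by $1,\dots,d$. Let $\widetilde\Hc\supseteq\Hc$ be the one whose labels are unordered words $\beta$ with $1\leq|\beta|\leq n$, the label $\beta$ having degree $|\beta|$. Grafting onto a new root labelled $\beta$ defines an operator $B_\beta$ with $B_\beta(1)=\bullet_\beta$. It is a \emph{cocycle}, meaning that $\Delta B_\beta(a)=B_\beta(a)\otimes1+(\id\otimes B_\beta)\Delta a$. For $I\subseteq\{1,\dots,|\beta|\}$ let $\beta_I$ be the corresponding subword, and put
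\[
\bullet^I=\prod_{i\in I}\bullet_{\beta_i},\qquad\rho_\beta=\prod_i\bullet_{\beta_i}-\sum_{I\neq\emptyset}B_{\beta_I}(\bullet^{I^c}).
\]
Let $\mathcal K$ be the smallest ideal that contains all $\rho_\beta$ and is stable under all $B_\beta$. It is a coideal, since $\Delta\rho_\beta=\rho_\beta\otimes1+\sum_{I\neq\emptyset}\bullet^{I^c}\otimes\rho_{\beta_I}$.

A branched rough path is a rough path over $\Hc$. A branched rough path with a consistent simple bracket extension, as in \cite{Kel12,Fer25}, is a rough path over $\widetilde\Hc/\mathcal K$. Let $\iota\colon\widetilde\Hc\to\B$ be the algebra morphism with $\iota B_\beta(a)=\iota(a)\succ[\xi]^\beta$. It is a Hopf morphism by \eqref{eq:cocycle}, because $[\xi]^\beta$ is primitive. It kills $\rho_\beta$, by the polynomial identity in the proof of Theorem~\ref{thm:schwartz}, and hence kills $\mathcal K$. So a complete rough path has a branched part and a simple bracket extension. The next theorem shows that these can be arbitrary.

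We use two known facts. The graded dual of a labelled Connes--Kreimer algebra is the enveloping algebra of a free Lie algebra \cite{Foi02,Cha10}. A graded subalgebra of a positively graded free Lie algebra is free on homogeneous generators (the Shirshov--Witt theorem \cite{Reu93}). The first fact was introduced into rough path theory in \cite{BC19}, and our use of it is close to \cite{BFT26}.

\begin{thm}[Completion]\label{thm:completion}
Let $A=\Hc$ or $A=\widetilde\Hc/\mathcal K$. There is a graded Hopf morphism $r\colon\B\to A$ with $r\circ\iota=\id_A$. Consequently every rough path $\bX$ over $A$ is the restriction of the complete rough path $\bX\circ r$.
\end{thm}
\begin{proof}
By the two facts and the Milnor--Moore theorem, the graded dual of $A$ is a free associative algebra on homogeneous generators. Thus $A$ is isomorphic, as a graded coalgebra, to the tensor coalgebra $T(P)$ on its primitive elements. Appending a letter gives, for each homogeneous $q\in P$, a homogeneous cocycle $L_q$ with $L_q(1)=q$.

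The one-vertex trees are linearly independent in $A$. To see this, for $v\in\R^d$ take the character that sends $\bullet_\beta$ to $\prod_iv^{\beta_i}$ and all larger trees to zero; it vanishes on $\mathcal K$. Extend these trees to a homogeneous basis of $P$, and for $q=\bullet_\beta$ choose $L_q=B_\beta$.

The map $T(P)\to A$ given by $q_1\cdots q_k\mapsto L_{q_k}\cdots L_{q_1}(1)$ is a graded coalgebra morphism and is the identity on $P$. It is therefore injective, and bijective by dimension. So we may define
\[
a\succ1=0,\qquad a\succ L_q(b)=L_q(ab).
\]
This operation satisfies \eqref{eq:axioms}, and the cocycle property gives \eqref{eq:cocycle}. Let $r$ be the morphism of integration algebras with $r(\xi^i)=\bullet_i$. The morphisms $\Delta r$ and $(r\otimes r)\Delta$ agree on letters, so they are equal. In the case $A=\widetilde\Hc/\mathcal K$, comparing $r\iota(\rho_\beta)=0$ with $\rho_\beta=0$ gives $r([\xi]^\beta)=\bullet_\beta$ by induction on $|\beta|$. In both cases $r\iota$ is thus an algebra morphism commuting with grafting, and so it is the identity.
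\end{proof}

In particular we may regard $\Hc$ as a subalgebra of $\B$. The two coincide in degrees at most $2$, so for $p<3$ our rough paths are those of \cite{ABCF22}. For $p\geq3$ completions are not unique.

\subsection{The threshold $p=4$}

One would like a rule of completion that is preserved when controlled paths are lifted. A system of identities complementary to $\Hc$ is such a rule. Given one, rough paths of that type correspond bijectively to branched rough paths, and by Lemma~\ref{lem:type} every construction in this paper preserves the type. The whole theory then applies to branched rough paths with no additional data.

\begin{thm}[Sharp threshold]\label{thm:sharp}
There is a system of identities with $\B_d^{\leq n}=\Hc_d^{\leq n}\oplus\I_d$ for all $d$ if and only if $p<4$.
\end{thm}
\begin{proof}
For $n\leq2$ take $\I=0$. A basis of $\B^3$ consists of the forests and the elements $a\succ(bc)$, for letters $a,b,c$ with $b,c$ unordered. For $n=3$, let $\I$ be spanned by the elements $\kappa(a,b,c)+\kappa(a,c,b)$ on letters. They are primitive and belong to $-2\,a\succ(bc)+\Hc$. Their span is stable under linear substitutions, which is all that remains to be checked in the top degree.

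Let $n\geq4$ and suppose that $\I$ exists. Write $\equiv$ for congruence modulo $\I$, and let $r$ be the projection onto $\Hc$ along $\I$. It commutes with permutations and rescalings of the letters. Hence there are constants $c_i$ such that
\begin{equation}\label{eq:rule}
\begin{split}
a\succ(bc)\equiv{}&c_1\,abc+c_5\,(bc)\succ a+\mathrm{Sym}\big\{c_2\,a(b\succ c)+c_3\,b(a\succ c)+c_4\,b(c\succ a)\\
&+c_6\,(ab)\succ c+c_7\,(a\succ b)\succ c+c_8\,(b\succ a)\succ c+c_9\,(b\succ c)\succ a\big\},
\end{split}
\end{equation}
where $\mathrm{Sym}$ adds the same terms with $b$ and $c$ exchanged. By substitution, \eqref{eq:rule} holds for all $a,b,c\in\ker\eps$ of total degree at most $4$.

\emph{Constraints in degree three.} Since $\I$ is a coideal that vanishes in degrees at most $2$, the two sides of \eqref{eq:rule} on letters have the same reduced coproduct. The coefficients of $(a\succ b)\otimes c$, $(b\succ a)\otimes c$ and $(b\succ c)\otimes a$ give $c_7=-c_3$, $c_8=-c_4$ and $c_9=-c_2$. Those of $a\otimes bc$, $b\otimes ac$, $bc\otimes a$ and $ab\otimes c$ give
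\[
c_1+2c_3=1,\qquad c_1+c_2+c_4=0,\qquad c_1+2c_4+c_5=0,\qquad c_1+c_2+c_3+c_6=1 .
\]
So for some $u,v\in\R$,
\[
(c_1,\dots,c_6)=\Big(v,\ -u-\frac v2,\ \frac{1-v}2,\ u-\frac v2,\ -2u,\ \frac12+u\Big).
\]

\emph{Constraints in degree four.} Take four letters, denoted $\mathsf1,\mathsf2,\mathsf3,\mathsf4$, and a sign $\sigma=\pm1$. Let $\lambda$ be the functional on $\Hc^4$ that equals $1$ on $(\mathsf1\succ\mathsf2)(\mathsf3\succ\mathsf4)$ and $(\mathsf2\succ\mathsf1)(\mathsf4\succ\mathsf3)$, equals $\sigma$ on $(\mathsf2\succ\mathsf1)(\mathsf3\succ\mathsf4)$ and $(\mathsf1\succ\mathsf2)(\mathsf4\succ\mathsf3)$, and vanishes on all other forests. Extend it to $\B^4$ as $\lambda\circ r$. For a letter $\ell$ we have $r(\ell h)=\ell\,r(h)$ and $r(h\succ\ell)=r(h)\succ\ell$. Hence $\lambda$ kills all elements of the forms $\ell h$, $h\succ\ell$ and $h\succ(h'\succ\ell)$.

For an ordering $w,x,y,z$ of the letters, put
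\[
P_{wxyz}=\lambda\big((w\succ x)(y\succ z)\big),\qquad G_{wx}=\lambda\big((wx)\succ(yz)\big),\qquad E=\lambda\big(w\succ(xyz)\big).
\]
The number $E$ does not depend on $w$, because $\lambda$ is invariant under the Klein four-group. Put $s=c_3+\sigma c_4$ and $t=(1+\sigma)c_2$. Apply $\lambda$ to \eqref{eq:rule}, with $(a,b,c)$ equal in turn to $(w\succ x,y,z)$, $(w,x,y\succ z)$, $(wx,y,z)$ and $(w,x,yz)$. This gives
\begin{gather}
\lambda\big((w\succ x)\succ(yz)\big)=tP_{wxyz},\qquad\lambda\big(w\succ(x(y\succ z))\big)=sP_{wxyz},\notag\\
(1+2u)G_{wx}=-t^2P_{wxyz},\qquad E=c_6G_{wx}-stP_{wxyz}.\label{eq:G1}
\end{gather}
Next apply $w\succ{}$ to \eqref{eq:rule} with $(a,b,c)=(x,y,z)$, and use \eqref{eq:axioms}. We find
$G_{wx}=vE+stP_{wxyz}+s^2(P_{wyxz}+P_{wzxy})$, and in particular
\begin{equation}\label{eq:G2}
G_{\mathsf{12}}=vE+st,\qquad G_{\mathsf{13}}=vE+s^2,\qquad G_{\mathsf{14}}=vE+\sigma s^2 .
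\end{equation}

Take $\sigma=-1$, so that $s=\frac12-u$. By \eqref{eq:G1}, $(1+2u)(G_{\mathsf{13}}-G_{\mathsf{14}})=0$. With \eqref{eq:G2} this forces $u=\pm\frac12$.

Now take $\sigma=1$, so that $s=\frac12+u-v$ and $t=-2u-v$. If $u=\frac12$, then \eqref{eq:G1} gives $G_{\mathsf{13}}=E=0$. Then \eqref{eq:G2} gives $s=G_{\mathsf{12}}=0$, and \eqref{eq:G1} gives $t=0$. This is impossible, since $s-t=2$. Therefore $u=-\frac12$, and \eqref{eq:G1} gives $t=0$, that is, $v=1$.

\emph{The remaining case.} Relation \eqref{eq:rule} now reads
\[
a\succ(bc)-(bc)\succ a\equiv abc-b(c\succ a)-c(b\succ a)+(b\succ a)\succ c+(c\succ a)\succ b .
\]
Add its instances $(wx,y,z)$ and $(yz,w,x)$. The left sides cancel, so $r$ kills the sum of the right sides. In the image of that sum under $r$, the trees with root $z$ add up to $r(y\succ(wx))\succ z$. This contains $(wxy)\succ z$ with coefficient $c_1=1$, a contradiction.
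\end{proof}

The theorem concerns linear identities as in Definition~\ref{def:ident}. We make no claim about nonlinear rules of completion.

\section{Background on differential geometry}\label{sec:dg}

Let $\nabla$ be a connection on $TM$, possibly with torsion. Near the diagonal of $M\times M$ put $\log_xx'=\exp_x^{-1}(x')\in T_xM$. In a chart, with $\delta=x'-x$,
\begin{equation}\label{eq:log}
(\log_xx')^k=\delta^k+\tfrac12\Gamma^k_{ij}\delta^i\delta^j+\tfrac16(\partial_l\Gamma^k_{ij}+\Gamma^k_{ih}\Gamma^h_{jl})\delta^i\delta^j\delta^l+O(|\delta|^4),
\end{equation}
where $\Gamma$ denotes the symmetrised Christoffel symbols at $x$. Taylor's formula along geodesics says that, up to a negligible function,
\begin{equation}\label{eq:taylor}
f(x')-f(x)=\sum_{k=1}^n\frac1{k!}\nabla^kf(x)(\log_xx')^{\otimes k}.
\end{equation}
A map $f$ is \emph{symmetrically affine} if it sends parametrised geodesics to parametrised geodesics. Equivalently, $\log_{f(x)}f(x')=T_xf\log_xx'$ near the diagonal.

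\begin{defn}[Transport rule]
Let $\pi\colon Q\to M$ be a principal $G$-bundle. A \emph{transport rule} is a smooth map $(u,x')\mapsto\tau(u,x')\in Q_{x'}$, defined for $(\pi u,x')$ near the diagonal, such that $\tau(u,\pi u)=u$ and $\tau(ug,x')=\tau(u,x')g$ for $g\in G$.
\end{defn}

A principal connection on $Q$, together with $\nabla$, defines the \emph{geodesic rule}, in which $u$ is transported horizontally along the short geodesic to $x'$. This rule restricts to every principal subbundle to which the connection reduces. Logarithms and two-point transports were used for geometric rough paths with $p<3$ by Driver and Semko \cite{DS17}.

\section{Rough paths, rough integration and RDEs on manifolds}\label{sec:mfd}

We follow the chartwise approach of \cite{ABCF22,Fer25}.

\begin{defn}[Rough and controlled paths on a manifold]
A \emph{rough path} $\bX$ on $M$ consists of a continuous path $x$ and, for each chart $\varphi$ and each compact interval on which $x$ stays in its domain, a rough path ${}^\varphi\bX$ with trace $\varphi(x)$. These must be compatible with restriction and satisfy $(\bar\varphi\circ\varphi^{-1})_*{}^\varphi\bX={}^{\bar\varphi}\bX$.

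An \emph{$\bX$-controlled path} $Y$ in a manifold $N$ consists of a continuous path $y$ and, for each pair of charts $\varphi,\psi$ and each such interval for both, a ${}^\varphi\bX$-controlled path with trace $\psi(y)$. These must be compatible with restriction, with the transition maps of $N$, and with change of reference by the transition maps of $M$.
\end{defn}

By Theorem~\ref{thm:lift}, smooth images, lifts, pushforwards, change of reference and integrals of scalar controlled paths are well defined, and they obey the same rules as in $\R^d$. The coordinate paths assemble into a controlled path $X$ in $M$ with $\up_\bX X=\bX$.

\begin{rem}
By Theorem~\ref{thm:lift} and Chen's identity, a rough path on $M$ may be prescribed freely in one chart on each interval of a partition, provided that the traces join up. By Theorem~\ref{thm:completion}, we may therefore prescribe in those charts arbitrary branched rough paths, with or without consistent simple bracket extensions. This applies in particular to the manifold-valued branched rough paths of \cite{Fer25}.
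\end{rem}

Let $Y$ be a controlled path in $N$ and $V\to N$ a vector bundle. A \emph{controlled integrand} is a controlled path $H$ in the total space of $\mathrm{Hom}(V,\R^e)$ that projects to $Y$. Let $j(y,y')\in V_y$ be smooth near the diagonal. In a chart of $N$ and a local frame of $V$, put
\begin{equation}\label{eq:intj}
\int H\dd J_Y(j)=\int H_a\dd J_Y(j^a),
\end{equation}
and concatenate these paths along a partition. For a connection $\nabla$ on $N$, define
\[
\int H\dd_\nabla Y=\int H\dd J_Y(\log),\qquad\int H\dd^k_\nabla Y=\int H\dd J_Y(\log^{\otimes k}).
\]
We also write $\mathrm d_N$ for $\mathrm d_\nabla$. These integrals are controlled paths, so they lift to rough paths.

\begin{thm}[Rough integral on manifolds]\label{thm:intM}
For every $p\geq1$, the integral \eqref{eq:intj} is independent of the charts, frames and partition. For a function $f$ on $N$,
\[
f(Y)-f(y_0)=\sum_{k=1}^n\frac1{k!}\int\nabla^kf(Y)\dd^k_\nabla Y .
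\]
If $g\colon N\to N'$ is symmetrically affine, then $\int H\dd_{N'}g(Y)=\int H\circ Tg(Y)\dd_NY$.
\end{thm}
\begin{proof}
The chart on $M$ is immaterial by Theorem~\ref{thm:lift}. The frame and the chart on $N$ are immaterial by the second and third identities of Theorem~\ref{thm:schwartz}. Two partitions are compared through a common refinement. The two formulae follow from Theorem~\ref{thm:schwartz}, applied to \eqref{eq:taylor} and to $\log_{g(y)}g(y')=T_yg\log_yy'$.
\end{proof}

For $p<3$, \eqref{eq:log} gives $\int H\dd_\nabla X=\int H_k\dd X^k+\frac12\int H_k\Gamma^k_{ij}(X)\dd[X]^{ij}$, which is the integral of \cite{ABCF22}. For one-forms and general $p$, the definition is the transfer principle of \cite{Fer25} expressed through normal coordinates.

The following result will solve all our equations. We write $J_W(j)=0$ if all components of $j$ in local frames have integral zero. Equivalently, \eqref{eq:intj} vanishes for every controlled integrand.

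\begin{prop}[Lifting through a submersion]\label{prop:subm}
Let $\pi\colon E\to M$ be a submersion, $V\to E$ a vector bundle, and $j(w,w')\in V_w$ a smooth map vanishing on the diagonal. Assume that the derivative of $j(w,\cdot)$ at $w$ restricts to an isomorphism $\ker T_w\pi\to V_w$ for every $w$. Let $Z$ be a controlled path in $M$, and let $w_0\in\pi^{-1}(z_0)$. Then there is a unique maximal controlled path $W$ starting at $w_0$ such that
\[
\pi(W)=Z,\qquad J_W(j)=0 .
\]
Either it is defined on $[0,T]$, or it is defined on some $[0,S)$ and $w_t$ eventually leaves every compact set as $t\uparrow S$.
\end{prop}
\begin{proof}
Choose coordinates $w=(z,y)$ in which $\pi(w)=z$. In a suitable frame of $V$ we have $\partial_{y'}j(w,w)=\id$. Then $j=y'-y-k$ with $\partial_{y'}k(w,w)=0$, and the equation $J_W(j)=0$ has the form \eqref{eq:implicit}. Multiplying its coefficients by a cutoff function and applying Theorem~\ref{thm:implicit} gives local existence and uniqueness, and hence a unique maximal solution.

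The uniform bound in that theorem gives more:
\begin{quote}
$(*)$ For each $S\in(0,T]$ and $\bar w\in\pi^{-1}(z_S)$ there are $\delta>0$ and a neighbourhood $O$ of $\bar w$ such that any solution started in $O$ at a time in $(S-\delta,S)$ exists up to and including time $\min(S+\delta,T)$.
\end{quote}
Indeed, for small $O$ and $\delta$ the solution of the equation with cutoff cannot leave the region in which the cutoff equals one. By $(*)$, a maximal solution on $[0,S)$ has no limit point as $t\uparrow S$.
\end{proof}

\begin{defn}[RDEs on manifolds]
Let $M$ and $N$ carry connections, let $\bX$ be a rough path on $M$, and let $F(y,x)\colon T_xM\to T_yN$ be a smooth field of linear maps. A controlled path $Y$ in $N$ \emph{solves}
\begin{equation}\label{eq:rde}
\mathrm d_NY=F(Y,X)\dd_MX
\end{equation}
if $\int H\dd_NY=\int HF(Y,X)\dd_MX$ on every subinterval, for all controlled integrands $H$.
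\end{defn}

\begin{thm}[RDEs between manifolds]\label{thm:rde}
Let $p\geq1$ be arbitrary.
\begin{enumerate}
\item For each $y_0\in N$, equation \eqref{eq:rde} has a unique maximal solution. It exists on $[0,T]$ unless its trace leaves every compact subset of $N$. Its lift $\bY=\up_\bX Y$ is a rough path on $N$, of type $\I$ whenever $\bX$ is.
\item If $Z$ solves $\mathrm d_LZ=G(Z,Y)\dd_NY$ with driver $\bY$, then $Z*Y$ has the same lift as $Z$ and satisfies $\mathrm d_LZ=G(Z,Y)F(Y,X)\dd_MX$.
\item If $g\colon N\to N'$ is symmetrically affine and $F'(g(y),x)=T_yg\circ F(y,x)$, then $g(Y)$ solves the equation with coefficient $F'$.
\item If $M$ and $N$ are vector spaces with their flat connections, $Y$ is the solution in the sense of \cite{Gub10} driven by the branched part of $\bX$.
\item If $\bX$ is quasi-geometric, then in charts
\begin{equation}\label{eq:quasi}
\mathrm dY\equiv\sum_{1\leq|\beta|\leq n}\frac1{|\beta|!}E_\beta(Y,X)\dd[X]^\beta,\qquad E_\beta(y,x)=\partial'_\beta\exp_y\big(F(y,x)\log_xx'\big)\Big|_{x'=x}.
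\end{equation}
If $\bX$ is geometric, this reduces to $\mathrm dY\equiv F(Y,X)\dd X$.
\end{enumerate}
\end{thm}
\begin{proof}
On $E=M\times N$ put
\[
j\big((x,y),(x',y')\big)=\log_yy'-F(y,x)\log_xx'\in T_yN .
\]
By Theorem~\ref{thm:schwartz}, applied to the two projections, \eqref{eq:rde} is equivalent to $J_{(X,Y)}(j)=0$. The derivative of $j$ in $y'$ on the diagonal is the identity. So part 1 follows from Proposition~\ref{prop:subm}, Theorem~\ref{thm:lift} and Lemma~\ref{lem:type}.

Change of reference preserves lifts and equations of the form $J(j)=0$. Thus, writing $Z$ for $Z*Y$, for every $\bX$-controlled integrand $H$ we have
\[
\int H\dd_LZ=\int HG(Z,Y)\dd_NY=\int HG(Z,Y)F(Y,X)\dd_MX .
\]
This is part 2, and part 3 follows from Theorem~\ref{thm:intM}.

In the flat case the equation is $Y=y_0+\int F(Y,X)\dd X$. The recursion \eqref{eq:formal} then uses only products and the maps $a\mapsto a\succ\xi^i$. Hence $Y$ takes values in $\Hc$, where \eqref{eq:germ} defines the branched rough integral. This is part 4.

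For part 5, put $\tilde j=y'-\exp_y(F(y,x)\log_xx')$ in a chart. Near the diagonal, $\tilde j$ vanishes on the zero set of the submersion $j$. By Hadamard's lemma, locally $\tilde j=cj$ for a smooth matrix $c$. Lemma~\ref{lem:type} gives $J_{(X,Y)}(\tilde j)\equiv0$, which is \eqref{eq:quasi}. In the geometric case it also gives $[X]^\beta\equiv0$ for $|\beta|\geq2$.
\end{proof}

For $p<3$, \eqref{eq:quasi} is the equation of \cite{ABCF22}:
\[
\mathrm dY^k=F^k_c\dd X^c+\tfrac12\big(F^k_c\,{}^M\Gamma^c_{ab}-{}^N\Gamma^k_{ij}F^i_aF^j_b\big)\dd[X]^{ab}.
\]
The next example shows the first term that is absent from the quasi-geometric theory.

\begin{expl}[The case $3\leq p<4$]
Let $M=\R^d$, let $N$ be torsion-free, and let $F$ be given by vector fields $F_a$. Write $\kappa^{cab}=\kappa(X^c,X^a,X^b)$. Then \eqref{eq:rde} reads
\begin{align*}
\mathrm dY^k={}&F^k_a\dd X^a-\tfrac12\Gamma^k_{ij}F^i_aF^j_b\dd[X]^{ab}+\tfrac16\big(2\Gamma^k_{ih}\Gamma^h_{jl}-\partial_l\Gamma^k_{ij}\big)F^i_aF^j_bF^l_c\dd[X]^{abc}\\
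&-\Gamma^k_{ij}(\nabla_{F_c}F_a)^iF^j_b\dd\kappa^{cab}.
\end{align*}
Indeed, up to degree two the formal solution is
\[
S^i=F^i_a\xi^a+F^l_c\partial_lF^i_a\,\xi^c\succ\xi^a-\tfrac12\Gamma^i_{lh}F^l_cF^h_a[\xi]^{ca}.
\]
Insert this into \eqref{eq:formal}, with coefficients taken from \eqref{eq:log}, and use the identities
\[
[c\succ a,b]=c\succ[a,b]+\kappa(c,a,b),\qquad[[c,a],b]=[c,a,b]-\kappa(c,a,b)-\kappa(a,c,b).
\]
The first line of the equation is \eqref{eq:quasi}. The second involves derivatives of $F$, so it cannot arise from any formula that uses only the values of $F$ as coefficients.
\end{expl}

\section{The extrinsic viewpoint}\label{sec:ext}

Let $\imath\colon M\to\R^d$ be an isometric embedding and $\nabla$ the Levi-Civita connection. Let $\pi$ be the nearest-point projection from a tubular neighbourhood onto $M$, and $P(x)$ the orthogonal projection onto $T_xM$. Denote the second fundamental form by $\mathrm{II}$ and the shape operator by $A$, and let $C$ be the symmetric tensor with $C(v,v,v)=A_{\mathrm{II}(v,v)}v$. For $p<3$, it is shown in \cite{ABCF22} that the intrinsic integral is obtained by projecting the ambient differential. This ceases to hold at $p=3$.

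\begin{prop}[Constrained rough paths]
For every $p$, the map $\imath_*$ is a bijection from the rough paths on $M$ to the rough paths in the tubular neighbourhood that are fixed by $(\imath\circ\pi)_*$. For $p<4$ and every controlled integrand $H$,
\[
\int HP(X)\dd\imath(X)=\int H\dd_\nabla X-\frac16\int HC(X)\dd^3_\nabla X .
\]
\end{prop}
\begin{proof}
Pushforward is functorial and $\pi\circ\imath=\id$, so $\pi_*$ is the inverse of $\imath_*$. By Theorem~\ref{thm:schwartz}, the left side is $\int H\dd J_X(j)$ with $j=P(x)(\imath(x')-\imath(x))$. An embedded geodesic has $\ddot\gamma=\mathrm{II}(\dot\gamma,\dot\gamma)$, which is normal, and the tangential part of $\dddot\gamma$ is $-C(\dot\gamma,\dot\gamma,\dot\gamma)$. Hence $j=v-\frac16C(v,v,v)+O(|v|^4)$ with $v=\log_xx'$, and the remainder is negligible.
\end{proof}

\section{Parallel transport and Cartan development}\label{sec:par}

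Let $\tau$ be a transport rule on a principal $G$-bundle $\pi\colon Q\to M$, and let $\mathfrak g$ be the Lie algebra of $G$. For $u'$ near $u$, define $j_\tau(u,u')\in\mathfrak g$, near zero, by
\[
u'=\tau(u,\pi u')\exp_G\big(j_\tau(u,u')\big).
\]
We call a controlled path $U$ in $Q$ \emph{horizontal} if $J_U(j_\tau)=0$.

\begin{thm}[Parallel transport]\label{thm:transport}
Let $p\geq1$, let $Y$ be a controlled path in $M$, and let $u_0\in Q_{y_0}$.
\begin{enumerate}
\item There is a unique horizontal path $U$ above $Y$ starting at $u_0$, and it is defined on all of $[0,T]$. The horizontal path starting at $u_0g$ is $Ug$.
\item Let $\phi\colon Q\to Q'$ be a morphism of principal bundles covering $f\colon M\to M'$, with $\phi(\tau(u,x'))=\tau'(\phi u,f(x'))$. Then $\phi(U)$ is horizontal.
\item If $\tau$ restricts to a transport rule on a principal subbundle containing $u_0$, then $U$ lies in that subbundle.
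\end{enumerate}
\end{thm}
\begin{proof}
We have $j_\tau(u,u\exp_Ga)=a$ for small $a\in\mathfrak g$, so Proposition~\ref{prop:subm} gives a unique maximal horizontal path. Since $j_\tau(ug,u'g)=\mathrm{Ad}_{g^{-1}}j_\tau(u,u')$, Theorem~\ref{thm:schwartz} shows that right translates of horizontal paths are horizontal.

Suppose that the maximal interval is $[0,S)$, and let $\varsigma$ be a local section of $Q$ near $y_S$. By $(*)$, for $t<S$ close to $S$ the horizontal path started from $\varsigma(y_t)$ at time $t$ exists on $[t,S]$. Its translate by the element $g$ with $u_t=\varsigma(y_t)g$ extends $U$, which is a contradiction.

In part 2, let $h\colon\mathfrak g\to\mathfrak g'$ be the induced homomorphism. Then $j_{\tau'}\circ(\phi\times\phi)=h\circ j_\tau$ near the diagonal, and Theorem~\ref{thm:schwartz} applies. For part 3, solve the equation in the subbundle, apply part 2 to the inclusion, and use uniqueness.
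\end{proof}

When $Q$ is the frame bundle of a vector bundle, parallel transport is the linear isomorphism $u_tu_s^{-1}$, which does not depend on $u_0$. For the geodesic rule, $U$ stays in the holonomy bundle. Parallel transport then preserves every parallel tensor, and in particular it is an isometry for a metric connection. No hypothesis on the rough path is needed.

\begin{expl}[The parallel transports of \cite{ABCF22}]
Let $p<3$. In \cite{ABCF22} a suitable connection on the manifold $TM$ gives rise to a section $\widetilde F$ of $S^2T^*M\otimes\mathrm{End}\,TM$. Parallel transport is then the Stratonovich equation with the additional term $\frac12\widetilde F_{ab}U\dd[X]^{ab}$.

Let $P_{x'x}$ be geodesic transport, put $v=\log_xx'$, and take
\[
\tau(u,x')=P_{x'x}\exp\big(\tfrac12\widetilde F(v,v)\big)u .
\]
The argument for \eqref{eq:quasi} shows that horizontality is equivalent to $J_U(u'-\tau(u,x'))=0$. With $\Gamma_a$ the connection matrices, this reads
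\[
\mathrm dU=-\Gamma_aU\dd X^a+\tfrac12\big(\Gamma_a\Gamma_b-\partial_a\Gamma_b+\widetilde F_{ab}\big)U\dd[X]^{ab},
\]
which is the It\^o form of their equation. Their condition for isometry, that $\nabla$ be metric and $\widetilde F(v,v)$ be skew, implies that $\tau$ preserves orthonormal frames. Theorem~\ref{thm:transport} thus contains their results on global existence, linearity and isometry of parallel transport.
\end{expl}

Now fix a connection $\nabla$ on an $m$-dimensional manifold $M$, a transport rule $\tau$ on the frame bundle $FM$, and a frame $u_0\colon\R^m\to T_oM$. For a rough path $\bX$ starting at $o$, let $U$ be the horizontal path above $X$. The \emph{antidevelopment} of $\bX$ is the lift of $\int U^{-1}\dd_\nabla X$.

\begin{thm}[Cartan development]\label{thm:dev}
Let $p\geq1$, and let $\bZ$ be a rough path in $\R^m$ starting at $0$. There is a unique maximal $\bZ$-controlled path $U$ in $FM$, starting at $u_0$, such that
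\begin{equation}\label{eq:dev}
U\text{ is horizontal},\qquad\int U^{-1}\dd_\nabla\pi(U)=Z .
\end{equation}
Call $\up_\bZ\pi(U)$ the \emph{development} of $\bZ$. Development and antidevelopment are inverse bijections between the rough paths $\bZ$ for which $U$ exists on $[0,T]$ and all rough paths on $M$ starting at $o$. Both preserve every type $\I$.

If $\tau$ preserves the orthonormal frames of a Riemannian metric and $u_0$ is orthonormal, then $U$ exists on $[0,T]$ unless $\pi(u_t)$ leaves every compact set. If $M$ is moreover compact, every $\bZ$ can be developed on $[0,T]$.
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:subm} to the projection $\R^m\times FM\to\R^m$, with
\[
j\big((z,u),(z',u')\big)=\big(u^{-1}\log_{\pi u}\pi u'-(z'-z),\ j_\tau(u,u')\big).
\]
On $T_uFM$ the derivative of the first component is $u^{-1}T\pi$. It is onto, and its kernel is the vertical space, on which the derivative of the second component is an isomorphism. We obtain existence and uniqueness for \eqref{eq:dev}, and indeed with any controlled path in place of $Z$.

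Suppose that $U$ exists on $[0,T]$, and put $Y=\pi(U)$ and $\bX=\up_\bZ Y$. Let $U'$ be the $\bX$-controlled horizontal path above $X$, and let $Z'=\int U'^{-1}\dd_\nabla X$. Both $U'*Y$ and $U$ are horizontal above $Y$, so they are equal. Hence $Z'*Y=Z$, and Theorem~\ref{thm:lift} gives $\up_\bX Z'=\up_\bZ Z=\bZ$.

Conversely, given $\bX$, define $U'$ and $Z'$ in the same way, and put $\bZ=\up_\bX Z'$. Let $U$ be the maximal solution of \eqref{eq:dev}. Both $U*Z'$ and $U'$ solve \eqref{eq:dev} with driver $Z'$, so they agree wherever $U$ is defined. The trace of $U$ therefore stays in a compact set, and $U$ exists on $[0,T]$. Finally, $\up_\bZ\pi(U)=\up_\bX\pi(U')=\bX$. Types are preserved by Lemma~\ref{lem:type}.

Under the metric hypothesis, $U$ lies in the orthonormal frame bundle by Theorem~\ref{thm:transport}. The projection of that bundle onto $M$ is proper, which proves the last statements.
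\end{proof}

\begin{rem}
Compactness of $M$ alone does not prevent explosion, even for smooth paths. On $\R/\mathbb Z$ with $\Gamma=-1$, the line $z_t=t$ develops to the geodesic $x_t=-\log(1-t)$.
\end{rem}

\section*{Conclusions and further directions}

Rough integration, RDEs between manifolds, parallel transport and Cartan development are now available for every $p$, without geometricity or quasi-geometricity. For $p<4$ the theory can be formulated with branched rough paths alone, while for $p\geq4$ no system of identities permits this.

Two questions remain. The first is to classify the systems of identities that lie between the zero system and the quasi-geometric one, since each of them defines a calculus on manifolds. The second is to find the least smoothness of the connections and coefficients under which Theorem~\ref{thm:rde} holds.

\end{document}
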